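\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}

\title{Euclidean Steiner Spanners: A Crofton Formula for the Minimum Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore and T\'oth (2022) proved that the minimum lightness of Steiner $(1+\eps)$-spanners in the plane is $\Theta(\eps^{-1})$ in the worst case. This does not tell us how heavy an optimal spanner is for a given input, or where its weight lies. We answer both questions, up to a factor $1+o(1)$, for dense subsets of an arbitrary rectifiable curve.

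We show that there is an absolute constant $\kappa$ with the following property. Let $K$ be a compact connected planar set of finite length $\|K\|$, and let $S_\eps\subset K$ be finite and $o(\sqrt{\eps})$-dense in $K$. Then the minimum weight of a Steiner $(1+\eps)$-spanner for $S_\eps$ is
\[
\frac{\kappa}{\eps}\,\bigl(2\|K\|-\per(\conv\,K)\bigr)+o(\eps^{-1}).
\]
The shape of $K$ enters only through its length and the perimeter of its convex hull. In particular, every such set other than a line segment forces lightness $\Omega(\eps^{-1})$. We also determine the limiting distribution of the lines spanned by the edges of an optimal spanner. The constant $\kappa$ is the value of a variational problem that involves neither $K$ nor $\eps$, and $1/8\le\kappa\le135/32$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{network} is a finite straight-line graph $N$ in the plane, and its \emph{weight} $\|N\|$ is the total length of its edges. We say that $N$ \emph{serves} a pair of points $a,b$ if it contains an $ab$-path of length at most $(1+\eps)\|ab\|$. A \emph{Steiner $(1+\eps)$-spanner} for a finite set $S$ is a network that serves all pairs in $S$; it may have vertices outside $S$. Its \emph{lightness} is $\|N\|/\|\MST(S)\|$, where $\MST(S)$ is a minimum spanning tree of $S$. We write $\OPT_\eps(S)$ for the infimum weight of a Steiner $(1+\eps)$-spanner for $S$.

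\paragraph{Worst-case bounds.}
For fixed $\eps$ and fixed dimension, the greedy spanner~\cite{ADD} has bounded lightness~\cite{DNS}. Le and Solomon~\cite{LS19} showed that without Steiner points the worst-case lightness in the plane is $\eps^{-2}$, up to a logarithmic factor. With Steiner points, they proved the lower bound $\Omega(\eps^{-1}/\log\eps^{-1})$~\cite{LS19} and, for point sets of spread $\Delta$, the upper bound $O(\eps^{-1}\log\Delta)$~\cite{LS20}. Bhore and T\'oth~\cite{BT} removed both logarithms. Their lower bound uses points at spacing $\Theta(\sqrt\eps)$ on two opposite sides of a square. More recent work treats noncrossing Steiner spanners~\cite{BKM} and Steiner shallow-light trees in higher dimensions~\cite{FKT}.

\paragraph{Individual instances.}
Less is known about the optimum for a given input. Le, Solomon, Than, T\'oth, and Zhang~\cite{LSTTZ} study instance-optimal Euclidean spanners through bicriteria approximation algorithms, and T\'oth~\cite{Toth} studies the minimum weight for points in a cube and for grids; both papers concern spanners without Steiner points. Aldous and Lando~\cite{AL} consider Steiner networks on $n$ random or worst-case points in a square. For each fixed stretch factor they obtain a limit as $n\to\infty$, in the tradition of Beardwood, Halton, and Hammersley~\cite{BHH}. Integral geometry was used in network design by Aldous and Kendall~\cite{AK}, whose networks of random lines have short routes on average.

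\paragraph{Our contribution.}
Throughout, $K\subset\R^2$ is a fixed union of finitely many nonconstant rectifiable curves, and $\|K\|$ is its one-dimensional Hausdorff measure. No smoothness is assumed, and the curves may cross or overlap. This includes every compact connected set of finite positive length, since such a set is the image of a rectifiable curve.

A \emph{gap} of $K$ is a nondegenerate segment that meets $K$ exactly in its two endpoints. Let $\mu$ be the standard motion-invariant measure on lines, and let $n_K(L)$ be the number of points of $K\cap L$. When this number is finite, $L$ contains $(n_K(L)-1)_+$ gaps. The \emph{gap measure} of $K$ is
\[
\Gamma(K)=\int (n_K(L)-1)_+\,d\mu(L).
\]
A family of finite sets $S_\eps\subset K$ is \emph{dense} if $\max_{z\in K}\dist(z,S_\eps)=o(\sqrt\eps)$ as $\eps\to0$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa\in[\frac18,\frac{135}{32}]$ such that, for every $K$ and every dense family $S_\eps\subset K$,
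\[
\lim_{\eps\to0}\ \eps\cdot\OPT_\eps(S_\eps)=\kappa\,\Gamma(K).
\]
The upper bound holds uniformly over all finite subsets of $K$. If $K$ is connected, then $\Gamma(K)=2\|K\|-\per(\conv\,K)$.
\end{theorem}

Here the perimeter of a segment is twice its length, and segments are the only connected sets $K$ with $\Gamma(K)=0$. For two opposite sides of a unit square, $\Gamma(K)=2\sqrt2-2$. The scale $\sqrt\eps$ in the density condition is the right one, since the complete graph on $o(\eps^{-1/2})$ points of $K$ has weight $o(\eps^{-1})$.

\begin{corollary}\label{cor:light}
If $K$ is a simple rectifiable curve, open or closed, then the minimum lightness for a dense family in $K$ is
\[
\frac{\kappa}{\eps}\left(2-\frac{\per(\conv\,K)}{\|K\|}\right)+o(\eps^{-1}).
\]
It is $(\kappa+o(1))/\eps$ for every closed convex curve. The worst-case lightness in the plane is at least $(2\kappa-o(1))/\eps$.
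\end{corollary}

Our second result locates the weight. For a set $V$ of lines, let $\nu_N(V)$ be the total length of the edges of $N$ whose supporting lines belong to $V$.

\begin{theorem}\label{thm:equi}
Let $N_\eps$ be Steiner $(1+\eps)$-spanners for a dense family $S_\eps\subset K$, with $\|N_\eps\|\le\OPT_\eps(S_\eps)+o(\eps^{-1})$. For every Borel set $V$ of lines with $\mu(\partial V)=0$,
\[
\lim_{\eps\to0}\ \eps\cdot\nu_{N_\eps}(V)=\kappa\int_V(n_K(L)-1)_+\,d\mu(L).
\]
\end{theorem}

The formula arises from a cancellation. A path of length $\ell$ is useful to gaps of length $\ell$ whose directions vary by about $\sqrt\eps$ and whose positions vary by about $\ell\sqrt\eps$. These gaps have measure about $\eps\ell$, so the cost per unit of measure does not depend on $\ell$. To make this exact, we magnify the direction perpendicular to a gap by $\eps^{-1/2}$. In the limit, every gap gives rise to the same optimization problem, which defines $\kappa$ (Section~\ref{sec:cell}). Every spanner contains disjoint approximate solutions of this problem (Section~\ref{sec:lower}). Conversely, copies of one near-optimal solution can be assembled into a spanner at negligible extra cost (Sections~\ref{sec:redux}--\ref{sec:long}).

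Two ingredients come from Bhore and T\'oth~\cite{BT}. The lower bound builds on their observation that most of a short $ab$-path is nearly parallel to $ab$. The upper bound uses their directional spanners for all the error terms. The construction in Lemma~\ref{lem:kappa} follows the multiscale principle of Solomon's shallow-light trees~\cite{Sol}, and the subadditive definition of $\kappa$ follows~\cite{BHH,AL}.

Our results are confined to the plane, and we do not determine $\kappa$ exactly. The error term depends on $K$, so we do not prove that $2\kappa$ is the worst-case constant.

\section{Preliminaries}\label{sec:pre}

A line is determined by its direction $\theta\in[0,\pi)$ and its signed distance $r$ from the origin, and $d\mu=dr\,d\theta$. Crofton's formula~\cite[3.2.26]{Fed} states that $\int n_E\,d\mu=2\|E\|$ for every Borel set $E\subset K$. The lines that meet a compact convex set have measure equal to its perimeter~\cite{San}. A line meets a connected set if and only if it meets its convex hull. This proves the last assertion of Theorem~\ref{thm:main}.

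Fix two vertical lines at distance $\ell$. A nonvertical line is determined by the heights $(u,v)$ at which it crosses them. If $m$ denotes its slope, then
\begin{equation}\label{eq:measure}
du\,dv=\ell\,(1+m^2)^{3/2}\,d\mu .
\end{equation}
The second derivative of $\sqrt{1+m^2}$ is at most $1$. Consequently, if the graph $P$ of a piecewise linear function $f$ joins $A$ to $B$, and $AB$ has slope $m$, then
\begin{equation}\label{eq:taylor}
\|P\|\le\|AB\|+\frac12\int(f'(x)-m)^2\,dx .
\end{equation}
We regard a finite union of segments as a network by merging overlaps and adding vertices at intersections.

\paragraph{Rectifiable sets.}
Call a line $L$ \emph{regular} if $K\cap L$ is finite and, for every $z\in K\cap L$ and every $\rho>0$, all lines sufficiently close to $L$ meet $K$ within distance $\rho$ of $z$.

\begin{lemma}\label{lem:regular}
Almost every line is regular.
\end{lemma}
\begin{proof}
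By Crofton's formula, almost every line meets $K$ in a finite set. Parameterize each curve $\gamma$ of $K$ by arc length. Its endpoints, together with the images of the parameters at which it has no derivative, form a set of length zero, which almost every line misses. For a fixed unit vector $e$, the Lipschitz function $\langle\gamma,e\rangle$ maps the zeros of its derivative to a null set. Hence for almost every line $L$, every $z\in K\cap L$ equals $\gamma(s)$ for an interior parameter $s$ such that $\gamma'(s)$ is transversal to $L$. There are then arbitrarily short subarcs through $z$ whose endpoints lie strictly on opposite sides of $L$. Each such arc meets all lines sufficiently close to $L$.
\end{proof}

Let $r_0$ be one third of the smallest diameter of a curve of $K$. Let $B=B(x,r)$ be a closed disk with $x\in K$ and $r\le r_0$. Every curve that meets $B$ also meets $\partial B$. Therefore $(K\cap B)\cup\partial B$ is connected, and
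\begin{equation}\label{eq:density}
\|K\cap B(x,r)\|\ge r .
\end{equation}
A finite subset of a compact connected set $X$ has a spanning tree of weight at most $2\|X\|$. It follows that
\begin{equation}\label{eq:mst}
\|\MST(S)\|\le 2(1+2\pi)\,\|K\cap B\|\qquad\text{for every finite } S\subset K\cap B .
\end{equation}

At almost every point $g\in K$, the set $K$ has an approximate tangent line $T_g$~\cite[Chapter~3]{Fal}. This means that the part of $K\cap B(g,r)$ outside any fixed double cone with apex $g$ and axis $T_g$ has length $o(r)$. By~\eqref{eq:density}, a point $y\in K$ close to $g$ with $\dist(y,T_g)\ge\sigma\|yg\|$ forces length at least $\sigma\|yg\|/2$ in $B(g,2\|yg\|)$ outside a narrower cone. Thus, for almost every $g\in K$,
\begin{equation}\label{eq:tangent}
\dist(y,T_g)=o(\|yg\|)\qquad\text{as } y\to g \text{ in } K .
\end{equation}

\paragraph{Directional spanners.}
The following lemma is the only result on spanners that we use without proof.

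\begin{lemma}[Bhore and T\'oth~{\cite[Section~4]{BT}}]\label{lem:BT}
For every finite $S\subset\R^2$, every $\eps\in(0,1]$, and every interval $D$ of directions of length $\sqrt\eps$, some network of weight $O(\eps^{-1/2}\|\MST(S)\|)$ serves all pairs in $S$ whose direction lies in $D$.
\end{lemma}

By subdividing, we can serve the pairs with directions in an interval of length $\alpha\ge\sqrt\eps$ with weight
\begin{equation}\label{eq:BT}
O\bigl(\alpha\,\eps^{-1}\,\|\MST(S)\|\bigr).
\end{equation}

\section{The Limit Problem}\label{sec:cell}

For $p=(a,b)\in\R^2$, let $\lambda_p(t)=a+(b-a)t$.

\begin{definition}
A \emph{route} for $p$ is a function $y=\lambda_p+z$ on $[0,1]$, where $z$ is absolutely continuous, $z(0)=z(1)=0$, and $\frac12\int_0^1z'(t)^2\,dt\le1$. For a finite set $F\subset\R^2$, the \emph{cost} of a system of routes $(y_p)_{p\in F}$ is
\[
\int_0^1\bigl|\{y_p(t):p\in F\}\bigr|\,dt .
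\]
Let $c(F)$ be the infimum cost of such a system.
\end{definition}

The integrand counts distinct values, so routes that travel together are paid for once. The function $c$ is monotone and subadditive. It is invariant under translations of $F$, because we may add the same affine function to all routes.

For $h\in\{1,\frac12,\frac14,\dots\}$ and a positive integer $M$, let $F_{h,M}=(h\Z\cap[0,M))^2$. The set $F_{h,M'}$ is covered by $\lceil M'/M\rceil^2$ translates of $F_{h,M}$. We may therefore define
\begin{equation}\label{eq:kappa}
\kappa_h=\lim_{M\to\infty}\frac{c(F_{h,M})}{M^2}=\inf_M\frac{c(F_{h,M})}{M^2},
\qquad
\kappa=\sup_h\kappa_h=\lim_{h\to0}\kappa_h .
\end{equation}

\begin{lemma}\label{lem:kappa}
We have $\frac18\le\kappa\le\frac{135}{32}$.
\end{lemma}
\begin{proof}
\emph{Lower bound.}
Let $\psi(\xi,\zeta)=(4-\pi^2\xi^2/2-\zeta^2/2)_+$; its integral over $\R^2$ is $16$. Consider routes $y_p=\lambda_p+z_p$ for $p\in F_{h,M}$. Wirtinger's inequality gives $\pi^2\int z_p^2\le\int (z_p')^2\le2$. Hence $\int_0^1\psi(z_p,z_p')\,dt\ge2$ for every $p$.

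For almost every $t$, routes that have the same value $y$ at $t$ also have the same derivative $v$ there. The map $(a,b)\mapsto(y-\lambda_{(a,b)}(t),\,v-(b-a))$ is affine and area preserving, and its linear part is bounded. So the sum of $\psi$ over the image of $h\Z^2$ is at most $(16+o(1))h^{-2}$ as $h\to0$, uniformly in $t,y,v$. Summing over the distinct values at $t$ and integrating over $t$, we obtain
\[
2M^2h^{-2}\le(16+o(1))\,h^{-2}\,c(F_{h,M}).
\]
Thus $\kappa\ge\frac18$.

\smallskip\noindent\emph{Upper bound.}
For $j\ge0$, let $t_j=\frac12\,16^{-j}$, $\Delta_j=t_j-t_{j+1}=\frac{15}{32}\,16^{-j}$, and $s_j=8^{-j}\sqrt{10/9}$. Define $y_p$ at the times $t_j$ and $1-t_j$ by rounding $\lambda_p$ to the nearest multiple of $s_j$. Interpolate linearly, and extend continuously to $0$ and $1$. This is a route, since
\[
\frac12\int_0^1(z_p')^2\,dt\le\sum_{j\ge0}\frac{(s_j+s_{j+1})^2}{4\Delta_j}
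=\frac{10}{9}\cdot\frac{81}{256}\cdot\frac{32}{15}\cdot\frac43=1 .
\]
As $p$ ranges over $[0,M]^2$, the point $(\lambda_p(t_j),\lambda_p(t_{j+1}))$ ranges over a parallelogram of area $\Delta_jM^2$ and perimeter $O(M)$. The routes therefore use at most $(\Delta_jM^2+O(Ms_j))/(s_js_{j+1})$ distinct segments over $[t_{j+1},t_j]$. The same holds for the mirror image of this interval. The cost is at most
\[
2M^2\sum_{j\ge0}\frac{\Delta_j^2}{s_js_{j+1}}+O\Bigl(M\sum_{j\ge0}2^{-j}\Bigr)=\frac{135}{32}\,M^2+O(M).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:PL}
The infimum $c(F)$ is unchanged if all routes are required to be piecewise linear with finitely many pieces.
\end{lemma}
\begin{proof}
Given a system of routes, let $\Pi(t)$ be the partition of $F$ according to the values $y_p(t)$. For $0<\xi<s<1$, interpolate each route linearly between the points $0$, $1$, and $(\xi+s\Z)\cap[0,1]$. By Jensen's inequality, the interpolants are routes.

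If $\Pi(t)=\Pi(t+s)$ for consecutive breakpoints $t$ and $t+s$, then the interpolants take at most $|\Pi(t)|$ values at each time in between. They always take at most $|F|$ values. So the average of the new cost over $\xi$ is at most
\[
\int_0^1|\Pi(t)|\,dt+|F|\cdot\mathrm{meas}\{t\in[0,1-s]:\Pi(t)\ne\Pi(t+s)\}+2s|F| .
\]
The function $\Pi$ is measurable and takes finitely many values. By the continuity of translation in $L^1$, the last two terms tend to $0$ with $s$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We first consider one thin bundle of point pairs. Fix $h$, $M$, and $G\ge1$, and put
\[
M'=M+2G+4,\qquad \kappa'=\frac{\kappa_hM^2-2M^2/(hG)^2-1}{(M')^2}.
\]
By choosing first $h$, then $G$, and then $M$, we can make $\kappa'$ arbitrarily close to $\kappa$. We assume that $\kappa'>0$.

\begin{lemma}\label{lem:box}
There is a $\rho=\rho(h,M,G)>0$ with the following property. Let $\eps\le\rho$, let $\lambda$ be an affine function whose slope has absolute value at most $\rho$, and let
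\[
\Phi(x,y)=\bigl(x,\ (y-\lambda(x))/\sqrt\eps\bigr).
\]
For each $a\in h\Z\cap[0,M)$, let $A_a$ and $B_a$ be points whose images under $\Phi$ are within distance $\rho$ of $(0,a)$ and $(1,a)$, respectively. Suppose that $N$ serves all pairs $A_a,B_b$. Call an edge of $N$ \emph{aligned} if it lies on the graph of $\lambda+\sqrt\eps\,\lambda_q$ for some $q\in(-G-2,\,M+G+2)^2$. Then the aligned edges have total length at least $\kappa'(M')^2$ within the strip $0<x<1$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\rho\to0$. All limits are taken along this sequence, and we pass to subsequences as needed.

\smallskip\noindent\emph{The paths converge to routes.}
Fix $p=(a,b)\in F_{h,M}$. Write $A=A_a$ and $B=B_b$, and let $P$ be an $AB$-path of length at most $(1+\eps)\|AB\|$. The line $AB$ is the graph of $\lambda+\sqrt\eps\,\lambda_{p'}$, where $p'\to p$. Its slope tends to $0$, and $\|AB\|\to1$. Parameterize $P$ by arc length $s$, and let $\varphi(s)\in[0,\pi]$ be the angle between its direction and $\overrightarrow{AB}$. Then
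\begin{equation}\label{eq:excess}
\int(1-\cos\varphi)\,ds=\|P\|-\|AB\|\le(1+o(1))\,\eps .
\end{equation}
Let $\sqrt\eps\,z(s)$ be the signed vertical distance from the line $AB$ to $P(s)$. The function $z$ vanishes at both ends, and $|z'|=(1+o(1))\,\eps^{-1/2}\sin\varphi$. Since $\sin^2\varphi\le2(1-\cos\varphi)$, we have $\frac12\int(z')^2\,ds\le1+o(1)$. By the Cauchy--Schwarz inequality, this also gives $|z|\le2^{-1/2}+o(1)$. Moreover, by~\eqref{eq:excess}, the $x$-coordinate of $P(s)$ is $s+o(1)$, uniformly in $s$.

Rescale the parameter interval to $[0,1]$. Along a subsequence, $z$ converges uniformly and $z'$ converges weakly in $L^2$. Since the $L^2$-norm is weakly lower semicontinuous, $\Phi(P)$ converges uniformly to the graph of a route $y_p$ for $p$. We choose a common subsequence for the finitely many $p\in F_{h,M}$.

\smallskip\noindent\emph{Weight analysis.}
Fix $t\in(0,1)$. Eventually every path meets the line $x=t$, and two paths with different limits $y_p(t)$ meet it in different points. The length of the union of the paths within the strip is at least the integral, over $t$, of the number of its points on the line $x=t$. By Fatou's lemma, this length is at least $c(F_{h,M})-o(1)\ge\kappa_hM^2-o(1)$.

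By~\eqref{eq:excess}, the edges of one path with $\varphi>G\sqrt\eps$ have total length at most $2/G^2+o(1)$. Discard these edges from each of the $M^2/h^2$ paths. The slope of a remaining edge differs from that of the corresponding segment $AB$ by at most $(G+o(1))\sqrt\eps$. The edge also contains a point with $|z|\le1$ and $-o(1)\le x\le1+o(1)$. The parameter $q$ of its supporting line therefore satisfies $\|q-p\|_\infty\le G+1+o(1)$, and so the edge is aligned.

Hence the aligned edges have length at least $\kappa_hM^2-2M^2/(hG)^2-o(1)$ within the strip. This eventually exceeds $\kappa'(M')^2$, a contradiction.
\end{proof}

We now pack disjoint bundles along the gaps of $K$.

\begin{lemma}\label{lem:lower}
Let $N_\eps$ be Steiner $(1+\eps)$-spanners for a dense family $S_\eps\subset K$. For every open set $V$ of lines,
\[
\liminf_{\eps\to0}\ \eps\cdot\nu_{N_\eps}(V)\ge\kappa\int_V(n_K(L)-1)_+\,d\mu(L).
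\]
\end{lemma}
\begin{proof}
It suffices to prove the inequality with $\kappa'$ in place of $\kappa$. Let $\rho$ be given by Lemma~\ref{lem:box}.

\smallskip\noindent\emph{The neighborhood of one line.}
Let $L$ be a regular line with $n=n_K(L)\ge2$. Choose coordinates in which $L$ is the $x$-axis and meets $K$ at $x_1<\dots<x_n$. Let $\ell_0=\min_i(x_{i+1}-x_i)$. There is a bounded open neighborhood $U_L$ of $L$ in which every line has slope of absolute value at most $\rho$ and meets $K$ within distance $\rho\ell_0/2$ of each point $(x_i,0)$. We claim that every open set $U\subset U_L$ satisfies
\begin{equation}\label{eq:local}
\liminf_{\eps\to0}\ \eps\cdot\nu_{N_\eps}(U)\ge\kappa'\,(n-1)\,\mu(U).
\end{equation}

Fix $i<n$, put $\ell=x_{i+1}-x_i$, and describe lines by their heights $(u,v)$ at $x_i$ and $x_{i+1}$. By~\eqref{eq:measure}, the set $U$ has area at least $\ell\,\mu(U)$ in these coordinates. As it is open, it contains at least
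\[
\frac{\mu(U)-o(1)}{(M')^2\,\ell\,\eps}
\]
disjoint open axis-parallel squares of side $M'\ell\sqrt\eps$.

Consider one of these squares. Let $\lambda$ be the affine function whose two heights exceed the coordinates of its lower left corner by $(G+2)\ell\sqrt\eps$. For $a\in h\Z\cap[0,M)$, the graph of $\lambda+a\ell\sqrt\eps$ belongs to the square. Hence it meets $K$ within distance $\rho\ell/2$ of each of $(x_i,0)$ and $(x_{i+1},0)$. Let $A_a$ and $B_a$ be points of $S_\eps$ nearest to two such intersection points.

Translate $x_i$ to $0$ and scale the plane by $1/\ell$. Since $S_\eps$ is dense, the hypotheses of Lemma~\ref{lem:box} hold for all the squares once $\eps$ is small. Scaling back, we find length at least $\kappa'(M')^2\ell$ within the strip $x_i<x<x_{i+1}$, on edges whose supporting lines belong to the square. The squares for one value of $i$ are disjoint, and the strips for different values of $i$ are disjoint. Summation gives~\eqref{eq:local}.

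\smallskip\noindent\emph{Summation over lines.}
For $2\le n\le n_0$, choose a compact set $C_n\subset V$ of regular lines with $n_K=n$. By Lemma~\ref{lem:regular}, we can choose $n_0$ and these sets so that $\sum_n(n-1)\mu(C_n)$ is arbitrarily close to $\int_V(n_K-1)_+\,d\mu$. The sets $C_n$ have pairwise disjoint open neighborhoods $V_n\subset V$.

Cover $C_n$ by finitely many open sets with boundaries of measure zero, each contained in $U_L\cap V_n$ for some $L\in C_n$. From each of these sets remove the closures of its predecessors. The resulting open sets are disjoint and cover almost all of $C_n$. Applying~\eqref{eq:local} to each of them yields the lower bound $\kappa'\sum_n(n-1)\mu(C_n)$.
\end{proof}

\section{Upper Bound: Reduction to Short Pairs and Long Gaps}\label{sec:redux}

The upper bound rests on the next two lemmas, which we prove in Sections~\ref{sec:short} and~\ref{sec:long}. Constants in $O_K(\cdot)$ depend on $K$ only. In both lemmas, the threshold for $\eps$ is independent of the finite set to be served.

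\begin{lemma}\label{lem:short}
For every $\eta>0$ there is a $\delta>0$ such that, for all sufficiently small $\eps$, every finite set of pairs $x,y\in K$ with $\|xy\|\le\delta$ is served by a network of weight at most $\eta/\eps$.
\end{lemma}

\begin{lemma}\label{lem:long}
Let $\eta\in(0,\frac14]$ and $\delta>0$. For all sufficiently small $\eps$, every finite set of gaps of length at least $\delta$ is served by a network of weight at most $(\kappa\,\Gamma(K)+O_K(\eta))/\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on $\kappa$ are given by Lemma~\ref{lem:kappa}. The lower bound on $\OPT_\eps(S_\eps)$ follows from Lemma~\ref{lem:lower}, with $V$ the set of all lines.

For the upper bound, fix $\eta\in(0,\frac14]$, take $\delta$ from Lemma~\ref{lem:short}, and let $S\subset K$ be any finite set. For $a,b\in S$, cut the segment $ab$ as follows. Start at $a$. If the current point is the start of a gap along $ab$ of length at least $\delta$, advance to the end of this gap. Otherwise advance to the farthest point of $K\cap ab$ within distance $\delta$. Any two consecutive steps advance by at least $\delta$ or reach $b$. Thus $ab$ is cut into finitely many pieces with endpoints in $K$, and each piece has length at most $\delta$ or is a gap of length at least $\delta$.

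Apply Lemmas~\ref{lem:short} and~\ref{lem:long} to the pieces of all these segments. By concatenating paths, we see that the union of the two networks is a Steiner $(1+\eps)$-spanner for $S$. Its weight is at most $(\kappa\,\Gamma(K)+O_K(\eta))/\eps$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:light}]
Joining the points of $S_\eps$ in their order along $K$ shows that $\|\MST(S_\eps)\|\le\|K\|$. Every Hausdorff limit of the trees $\MST(S_\eps)$ contains $K$. By Go\l{}\k{a}b's theorem~\cite[Chapter~3]{Fal}, length is lower semicontinuous on compact connected sets, so $\|\MST(S_\eps)\|\to\|K\|$. The first two assertions now follow from Theorem~\ref{thm:main}. For the last one, take simple curves of arbitrarily large length in a fixed disk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Apply Lemma~\ref{lem:lower} to the interior of $V$ and to the interior of its complement. The two lower bounds add up to $\kappa\,\Gamma(K)$, which is the limit of $\eps\|N_\eps\|$ by Theorem~\ref{thm:main}. Hence both are attained in the limit, and the edges with supporting lines in $\partial V$ have weight $o(\eps^{-1})$.
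\end{proof}

\section{Spanners for Short Pairs}\label{sec:short}

A short pair is either nearly tangent to $K$, in which case few directions are involved, or it lies in a part of $K$ of small length.

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Let $\sigma\in(0,\frac1{100})$. By~\eqref{eq:tangent} and the theorems of Egorov and Lusin, there are a compact set $K_0\subset K$ with $\|K\setminus K_0\|\le\sigma$ and a radius $r_1\in(0,r_0]$ such that, for every $g\in K_0$,
\begin{align*}
\dist(y,T_g)&\le\sigma\|yg\| &&\text{for all } y\in K\cap B(g,r_1),\\
\angle(T_g,T_{g'})&\le\sigma &&\text{for all } g'\in K_0\cap B(g,r_1).
\end{align*}
Put $\delta=r_1/12$ and assume that $\sqrt\eps\le\sigma$. We distinguish two kinds of pairs $x,y\in K$ with $0<r=\|xy\|\le\delta$.

\smallskip\noindent\textbf{Case 1: $\dist(x,K_0)\le10r$.}
Let $\{g_i\}$ be a maximal $\delta$-separated subset of $K_0$. The disks $B_i=B(g_i,12\delta)$ have bounded overlap. Choose $g\in K_0$ with $\|xg\|\le10r$, and choose $i$ with $\|gg_i\|\le\delta$. Then $x,y\in B_i$. The distances of $x$ and $y$ from $T_g$ add up to at most $21\sigma r$. Therefore
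\[
\angle(xy,T_{g_i})\le\arcsin(21\sigma)+\sigma\le35\sigma .
\]
By~\eqref{eq:mst} and~\eqref{eq:BT}, the pairs assigned to $B_i$ can be served with weight $O(\sigma\eps^{-1}\|K\cap B_i\|)$. The sum over $i$ is $O(\sigma\eps^{-1}\|K\|)$.

\smallskip\noindent\textbf{Case 2: $\dist(x,K_0)>10r$.}
The function $d(z)=\min\{\dist(z,K_0),10\delta\}$ is $1$-Lipschitz, and $r\le d(x)/10$. Choose a maximal family of points $x_i\in K\setminus K_0$ for which the disks $B(x_i,d(x_i)/20)$ are disjoint. Let $B_i=B(x_i,d(x_i)/2)$. The disks $B_i$ miss $K_0$ and have radius at most $r_0$. The radii of two of them that intersect differ by a factor of at most $3$. By a packing argument, they have bounded overlap.

By maximality, $\|xx_i\|\le(d(x)+d(x_i))/20$ for some $i$. It follows that $d(x)\le\frac{21}{19}d(x_i)$ and $\|xx_i\|\le\frac2{19}d(x_i)$, and hence $x,y\in B_i$. By~\eqref{eq:mst} and~\eqref{eq:BT} with $\alpha=\pi$, the pairs assigned to $B_i$ can be served with weight $O(\eps^{-1}\|K\cap B_i\|)$. Only finitely many disks are used, and the total weight is $O(\eps^{-1}\|K\setminus K_0\|)=O(\sigma\eps^{-1})$.

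\smallskip
The two cases together have weight $O_K(\sigma)/\eps$, which is at most $\eta/\eps$ when $\sigma$ is small enough.
\end{proof}

\section{Spanners for Long Gaps}\label{sec:long}

We route the middle part of each gap through a copy of a solution of the limit problem. The two remaining parts are so short that they tolerate a much larger stretch factor.

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Put $\tau=\min\{\eta^2\delta,r_0\}$. Choose $h$ so that $2h^2\diam(K)\le\eta\tau$. By~\eqref{eq:kappa} and Lemma~\ref{lem:PL}, there are an integer $M$ and piecewise linear routes $(y_p)_{p\in F_{h,M}}$ of cost at most $(\kappa+\eta)M^2$. These choices stay fixed as $\eps\to0$.

\smallskip\noindent\textbf{Classification of gaps.}
Partition the directions into intervals $D$ of equal length $\alpha\le\eta$. For each $D$, choose orthonormal coordinates whose $x$-axis has the middle direction of $D$. Lines with direction in $D$ then have slope of absolute value at most $\eta$. Choose the origin so that $K$ meets the vertical lines $x\in\tau\Z$ in a set of length zero; this excludes only countably many horizontal shifts.

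Let $XY$ be a gap of length at least $\delta$ with direction in $D$, where $x(X)<x(Y)$. Its \emph{type} is the triple $(D,j,k)$, where the integers $j$ and $k$ are determined by
\[
\tau\le j\tau-x(X)<2\tau,\qquad \tau\le x(Y)-k\tau<2\tau .
\]
Since $\tau\le\delta/16$, the number $\ell=(k-j)\tau$ satisfies $\tau\le\ell\le\|XY\|$. Only finitely many types occur. Let $\mathcal L_{D,j,k}$ be the closure of the set of supporting lines of all gaps of length at least $\delta$ and type $(D,j,k)$. This set is compact. We claim that
\begin{equation}\label{eq:types}
\sum_{D,j,k}\mu(\mathcal L_{D,j,k})\le\Gamma(K).
\end{equation}

Almost every line $L$ is regular, has its direction in the interior of one interval $D$, and misses the points of $K$ with $x\in\tau\Z$ in the coordinates of $D$. Suppose that such a line belongs to $\mathcal L_{D,j,k}$. Then a sequence of gaps of length at least $\delta$ and type $(D,j,k)$ converges to a segment $XY\subset L$ with $X,Y\in K$. The interior of $XY$ misses $K$: otherwise, by regularity, $K$ would meet the interiors of all but finitely many gaps in the sequence. So $XY$ is a gap. Since $x(X),x(Y)\notin\tau\Z$, its type is $(D,j,k)$. Thus $L$ belongs to at most $(n_K(L)-1)_+$ of the sets $\mathcal L_{D,j,k}$, which proves~\eqref{eq:types}.

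\smallskip\noindent\textbf{The core network.}
Fix a type, and describe lines by their heights $(u,v)$ at $x=j\tau$ and $x=k\tau$. Tile the $(u,v)$-plane by half-open squares of side $M\ell\sqrt\eps$. For each square that meets $\mathcal L_{D,j,k}$, let $\lambda$ be the affine function given by its lower left corner, and add to the network the graphs of the functions
\begin{equation}\label{eq:core}
x\longmapsto\lambda(x)+\ell\sqrt\eps\;y_p\!\left(\frac{x-j\tau}{\ell}\right),
\qquad x\in[j\tau,k\tau],\quad p\in F_{h,M}.
\end{equation}

\smallskip\noindent\textbf{The connectors.}
Let $XY$ be one of the given gaps. Round its two heights down to the grid of spacing $w=h\ell\sqrt\eps$ in its square. This selects a path~\eqref{eq:core} whose endpoints $A$ and $B$ lie at vertical distance at most $w$ below $XY$. For small $\eps$, the segments $XA$ and $BY$ have length at most $3\tau$, and their directions lie in the interval of length $2\alpha$ concentric with $D$. Put
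\[
\eps'=\frac{\eta\,\delta\,\eps}{6\tau}\ \ge\ \frac{\eps}{6\eta}.
\]
For small $\eps$ we have $\sqrt{\eps'}\le\alpha$. For each $D$, we use~\eqref{eq:BT} to add one network that connects all the pairs $X,A$ and $B,Y$ arising from $D$ with stretch factor $1+\eps'$.

\smallskip\noindent\emph{Stretch analysis.}
Applying~\eqref{eq:taylor} to the polygonal path $(X,A,B,Y)$ gives
\[
\|XA\|+\|AB\|+\|BY\|-\|XY\|\le\frac{w^2}{2}\left(\frac1\tau+\frac1\ell+\frac1\tau\right)\le\frac{2h^2\ell^2\eps}{\tau}\le\eta\,\eps\,\|XY\| .
\]
By~\eqref{eq:taylor} and the definition of a route, the core path from $A$ to $B$ has length at most $\|AB\|+\eps\ell\le\|AB\|+\eps\|XY\|$. The two connecting paths exceed $\|XA\|+\|BY\|$ by at most $6\tau\eps'=\eta\delta\eps\le\eta\eps\|XY\|$. So the stretch factor is at most $1+(1+2\eta)\eps$.

\smallskip\noindent\emph{Weight analysis.}
For small $\eps$, all edges in~\eqref{eq:core} have slope of absolute value at most $2\eta$. The union of the graphs for one square therefore has length at most $\sqrt{1+4\eta^2}\,\ell\,(\kappa+\eta)M^2$. Since $\mathcal L_{D,j,k}$ is compact, the total area of the squares that meet it converges to its own area. By~\eqref{eq:measure}, the number of these squares is at most
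\[
\frac{(1+\eta^2)^{3/2}\,\mu(\mathcal L_{D,j,k})+o(1)}{M^2\,\ell\,\eps}.
\]
Summing over the types and using~\eqref{eq:types}, we find that the core network has weight at most $(\kappa\,\Gamma(K)+O_K(\eta))/\eps$ for small $\eps$.

It remains to bound the connectors. Fix $D$, and consider the square grid of side $\tau$ in its coordinates. Let $Z$ be the union of the boundaries of the grid squares at distance at most $3\tau$ from $K$. By~\eqref{eq:density} there are $O(\|K\|/\tau)$ such squares, so $\|Z\|=O(\|K\|)$. Each of them is joined by a chain of such squares to one that meets $K$, and no curve of $K$ fits inside a square. Hence every component of $K\cup Z$ contains a curve of $K$, and $K\cup Z$ lies in a compact connected set of length $O_K(1)$.

All points $X,A,B,Y$ arising from $D$ lie in $K\cup Z$, so their minimum spanning tree has weight $O_K(1)$. By~\eqref{eq:BT}, the connectors for $D$ have weight $O_K(\alpha/\eps')$. The sum over the $\pi/\alpha$ intervals is $O_K(1/\eps')=O_K(\eta)/\eps$.

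\smallskip
Finally, run the construction with $\eps/(1+2\eta)$ in place of $\eps$. The stretch factor is then at most $1+\eps$, and the weight is still at most $(\kappa\,\Gamma(K)+O_K(\eta))/\eps$.
\end{proof}

\section{Conclusion and Outlook}\label{sec:cons}

For dense subsets of a fixed rectifiable curve, the minimum weight of a Steiner $(1+\eps)$-spanner is asymptotically $\kappa/\eps$ times the measure of the gaps of the curve, and the same measure describes the edges of every near-optimal spanner. The value of $\kappa$ remains open. By Theorem~\ref{thm:main}, it would suffice to solve the problem for one set, such as a circle.

A second question is whether the worst-case lightness in the plane is $(2\kappa+o(1))/\eps$. Our analysis does not cover sets that vary with $\eps$, such as curves that bend by angles of order $\sqrt\eps$ at many scales, and these might require more weight. It is also natural to ask whether, for connected $K$, the supremum of $\OPT_\eps(S)$ over finite $S\subset K$ is $\Theta(\|K\|+\Gamma(K)/\eps)$ with absolute constants.

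In higher dimensions, the secants of a curve form a null set of lines, and the tangents at the two ends of a secant need not be coplanar. A limit law there would require a different limit problem.

\end{document}
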